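\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lc}{\mathrm{len}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsys}{\mathcal{T}}

\begin{document}

\title{A Tight Capacity Augmentation Bound for Global Rate-Monotonic
Scheduling of Parallel Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A scheduler for recurrent parallel tasks has capacity augmentation bound $b$
if it meets all deadlines on $m$ processors whenever the total utilization is
at most $m/b$ and the critical path of each task is at most a $1/b$ fraction
of its period. For global rate-monotonic scheduling (RM) of sporadic DAG tasks
with implicit deadlines, the best possible value of $b$ was known to lie
between $2.668$ and $3.187$.

We show that it is exactly $3$. On $m\ge2$ processors it lies between $3-4/m$
and $3-2/m$, and no other assignment of fixed priorities to tasks achieves a
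constant below $3$. We also consider global EDF, for which the bound
$(3+\sqrt5)/2\approx2.618$ has been published as tight. We give a system of
three tasks that refutes this bound, and we prove that the correct value lies
between $(3+\sqrt6)/2\approx2.724$ and $3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Utilization bounds are among the oldest tools of real-time scheduling theory.
Liu and Layland~\cite{LL73} proved that independent recurrent tasks meet their
deadlines on one processor under the rate-monotonic rule (RM) if their total
utilization is at most $\ln2$, and under the earliest deadline first rule
(EDF) if it is at most $1$. Both constants are best possible. Bounds of this
kind can be checked in linear time, and they tell the designer how much
capacity a scheduling rule may waste.

On a multicore platform a task may itself be a parallel program. In the
\emph{sporadic DAG model}~\cite{BBMSW12}, each activation of a task is a
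directed acyclic graph of sequential operations. Low utilization is then not
enough, because a long chain of operations can miss its deadline on an
otherwise empty platform. The analogue of a utilization bound is the
\emph{capacity augmentation bound}~\cite{Li15,Li14}, which restricts the
utilization and the length of the chains by the same factor $b$. It needs only
two numbers about each graph, and so it applies even when the graph is not
known in detail or changes at run time.

In this paper we study this bound for the \emph{global} versions of RM and
EDF, in which all tasks share all processors. Deadlines are implicit, that is,
equal to periods.

\paragraph{Previous results.}
Li et al.~\cite{Li14} gave the bound $2+\sqrt3\approx3.732$ for RM. Chen,
Huang and Liu~\cite{CHL15} lowered it to $3.622$, and Jiang et
al.~\cite{Jiang20rm} to $(7+\sqrt{33})/4\approx3.186$. The best lower bound we
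know of is about $2.668$. It comes from Lundberg's examples for sequential
tasks~\cite{Lundberg02}.

For EDF, an upper bound of $4-2/m$ and a lower bound that tends to
$(3+\sqrt5)/2$ were proved in~\cite{Li15}. A matching upper bound of
$(3+\sqrt5)/2$ was then stated in~\cite{Li14,CA14}, and the question has since
been regarded as closed. A version with separate thresholds for utilization
and chain length appears in~\cite{Jiang20edf}. Outside global scheduling, the
bound $2$ is achieved by federated scheduling, which reserves processors for
individual tasks~\cite{Li14}.

\paragraph{This paper.}
Our main result is that the capacity augmentation bound of RM is exactly $3$.
For each $m\ge2$ we determine it up to an additive $2/m$. We also show that no
choice of task priorities gives a smaller constant. The lower bounds use the
usual meaning of a worst-case execution time: an operation may finish early.

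For EDF we show that the upper bound of~\cite{Li14,CA14} and the test
of~\cite{Jiang20edf} are incorrect. The counterexample has three tasks and
needs neither early completions nor ties between deadlines. We then prove a
new test, which gives the bound $3$ in place of $4-2/m$, and we raise the
lower bound to $(3+\sqrt6)/2$. We do not determine the exact value for EDF.

Both upper bounds rest on Graham's observation~\cite{Graham69} that a chain
can be delayed only while all processors are busy. It was applied to the
global scheduling of several DAG tasks by Bonifaci et al.~\cite{BMSW12}. We
also extend the interval under study into the past, as Baker~\cite{Baker03}
did for sequential tasks and Chen, Nelissen and Huang~\cite{CNH16} did for
self-suspending tasks. The new element is to use the extension in an induction
over all intervals. We give each task an allowance of work in each interval.
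If a task exceeds its allowance, one of its activations has been waiting for a
long time. The tasks that made it wait have then spent part of their own
allowances before the interval began, and this compensates for the excess.

Section~\ref{sec:defns} fixes the model and the notation. We prove the upper
bound for RM in Section~\ref{sec:rm} and the matching lower bounds in
Section~\ref{sec:lower}. Section~\ref{sec:counter} contains the counterexample
for EDF, and Section~\ref{sec:edf} the new test.

\section{Model and definitions}\label{sec:defns}

A \emph{task system} $\tsys=(\tau_1,\dots,\tau_n)$ runs on $m\ge2$ identical
processors of unit speed. Each task is a pair $\tau_i=(G_i,T_i)$.
\begin{itemize}
\item $G_i$ is a nonempty directed acyclic graph. Each vertex $v$ is a
sequential operation with a \emph{worst-case execution time} (WCET) $p_v>0$.
\item $T_i>0$ is the \emph{period}. The task releases copies of $G_i$, called
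\emph{dag-jobs}, at nonnegative times that are at least $T_i$ apart. A dag-job
released at time $r$ has deadline $r+T_i$.
\item In each dag-job, vertex $v$ needs some amount of processing in
$(0,p_v]$. An unfinished vertex is \emph{eligible} if its dag-job has been
released and all its predecessors in that dag-job have finished.
\end{itemize}

We use the following notation.
\begin{itemize}
\item $\vol(G_i)$ is the sum of all WCETs in $G_i$, and $\lc(G_i)$ is the
largest sum of WCETs along a directed path, or \emph{chain}.
\item $u_i=\vol(G_i)/(mT_i)$ is the \emph{normalized utilization} of $\tau_i$.
We put $U_i=u_1+\dots+u_i$, with $U_0=0$, and $U=U_n$.
\item $\gamma=\max_i\lc(G_i)/T_i$ is the \emph{tensity} of the system. For
$U<1$ we define
\begin{equation}\label{eq:theta}
\lambda=\Bigl(1-\frac1m\Bigr)\gamma,\qquad\theta=\frac{\lambda}{1-U}.
\end{equation}
\end{itemize}

\paragraph{Schedulers.}
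The schedulers we consider put the dag-jobs in a total order of priority.
Vertices inherit the priority of their dag-job, and vertices of the same
dag-job are ordered in an arbitrary fixed way. At each time the $m$ eligible
vertices of highest priority are executed, or all of them if there are fewer.
Preemption and migration are free.

A \emph{fixed-priority} scheduler orders the tasks, and orders the dag-jobs of
one task by release time. RM is the fixed-priority scheduler that prefers
shorter periods. EDF prefers dag-jobs with earlier deadlines. Ties are broken
arbitrarily. A system is \emph{schedulable} by a scheduler if all deadlines
are met for all legal release times and execution times.

\paragraph{Capacity augmentation.}
A scheduler has \emph{capacity augmentation bound} $b\ge1$ on $m$ processors
if it schedules every system with $U\le1/b$ and $\gamma\le1/b$. Equivalently,
processors of speed $b$ suffice for every system with $U\le1$ and
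$\gamma\le1$. The last two conditions are necessary for any scheduler on
processors of unit speed. We write $b_{\mathrm{RM}}(m)$ and
$b_{\mathrm{EDF}}(m)$ for the infimum of the valid bounds.

\section{Analysis of RM}\label{sec:rm}

Fix a run of the system. For a set $J$ of dag-jobs, let $W_J(s,t)$ be the work
done on $J$ during $[s,t]$, divided by $m$. A dag-job of $\tau_i$ contributes
at most $u_iT_i$ to this quantity. We call $J$ an \emph{initial segment} if
each of its members has higher priority than every dag-job outside $J$.

The first lemma is Graham's argument~\cite{Graham69}. It holds for both RM and
EDF.

\begin{lemma}\label{lem:chain}
Let $J$ be an initial segment. Suppose that a dag-job of $\tau_i$ belongs to
$J$, is released at time $r$, and is unfinished at time $t\ge r$. Then
\[
W_J(r,t)>t-r-\Bigl(1-\frac1m\Bigr)\lc(G_i)\ge t-r-\lambda T_i .
\]
\end{lemma}
\begin{proof}
Let $Y$ be the total time in $[r,t]$ during which fewer than $m$ processors
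work on $J$. At such times the given dag-job has at least one eligible vertex,
and all its eligible vertices are running. So the largest remaining execution
time along one of its chains decreases at rate one. This quantity never
increases, is at most $\lc(G_i)$ at time $r$, and is positive at time $t$.
Hence $Y<\lc(G_i)$. The lemma follows from $W_J(r,t)\ge(t-r-Y)+Y/m$.
\qed
\end{proof}

In the rest of this section the scheduler is RM, and the tasks are numbered in
order of priority, so that $T_1\le\dots\le T_n$. We write $W_i(s,t)$ for
$W_J(s,t)$ when $J$ is the set of all dag-jobs of $\tau_1,\dots,\tau_i$. This
set is an initial segment. We assume that $U+\lambda<1$, so that $0<\theta<1$.
By~\eqref{eq:theta},
\begin{equation}\label{eq:lambda}
\lambda\le(1-U_i)\,\theta\qquad\text{for all }i.
\end{equation}

A single dag-job may wait for more than a $\theta$ fraction of its period. The
next lemma shows that the total work is nevertheless bounded as if this never
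happened.

\begin{lemma}\label{lem:linear}
For all $i$ and all $s\le t$,
\[
W_i(s,t)\le\sum_{j\le i}u_j\bigl(t-s+(1+\theta)T_j\bigr).
\]
\end{lemma}
\begin{proof}
Fix $i$ and $t$. We use induction on the number of dag-jobs released strictly
before $s$, which is finite.

Suppose first that some $\tau_j$ with $j\le i$ has a dag-job that is released
at a time $r<s-\theta T_j$ and is unfinished at time $s$. By
Lemma~\ref{lem:chain} and~\eqref{eq:lambda},
\[
W_i(r,s)\ge s-r-(1-U_i)\theta T_j\ge U_i\,(s-r).
\]
Fewer dag-jobs are released before $r$ than before $s$, so the claim holds for
$[r,t]$. Subtracting the last inequality gives the claim for $[s,t]$.

Otherwise, for each $j\le i$, every dag-job of $\tau_j$ that is processed
during $[s,t]$ is released in $[s-\theta T_j,t]$. There are at most
$(t-s)/T_j+\theta+1$ such dag-jobs, and each contributes at most $u_jT_j$.
This case includes the base of the induction.
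\qed
\end{proof}

For $\theta=1/2$ and an interval that is at least as long as every period,
Lemma~\ref{lem:linear} bounds the average load by $\frac52U_i$. We now improve
the factor $\frac52$ to $2$, using the fact that the number of dag-jobs is an
integer. In general the factor is
\begin{equation}\label{eq:rho}
\rho=\max\Bigl\{2,\ \frac{3}{2-\theta}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:sharp}
Suppose that $\rho U\le1$. If $t-s\ge T_\ell$, then
$W_\ell(s,t)\le\rho\,U_\ell\,(t-s)$.
\end{lemma}
\begin{proof}
Let $x=t-s$. For $j\le\ell$, let $q_j$ be the number of dag-jobs of $\tau_j$
that receive a positive amount of processing during $[s,t]$. Call $\tau_j$
\emph{heavy} if $q_jT_j>\rho x$. A task that is not heavy contributes at most
$u_jq_jT_j\le\rho u_jx$ to $W_\ell(s,t)$. So we are done if there is no heavy
task. Otherwise let $\tau_i$ be the heavy task of lowest priority. It is
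enough to prove that $W_i(s,t)\le\rho U_ix$.

Write $q=q_i$. Since $T_i\le x$ and $\rho\ge2$, we have $q\ge3$. Let $r$ be
the release time of the first of these $q$ dag-jobs, and let $y=t-r$. Then
\[
y\ge(q-1)T_i\ge\tfrac23\,qT_i>x .
\]
Thus $r<s$, and this dag-job is unfinished at time $s$. We apply
Lemma~\ref{lem:linear} to $[r,t]$, using $T_j\le T_i$ for $j\le i$, and
Lemma~\ref{lem:chain} to $[r,s]$. This gives
\begin{align*}
W_i(s,t)&=W_i(r,t)-W_i(r,s)\\
&\le U_i\bigl(y+(1+\theta)T_i\bigr)-(y-x-\lambda T_i)\\
&\le x-(1-U_i)\,y+(U_i+\theta)\,T_i\\
&\le x-(q-1-\theta)\,T_i+U_i\,qT_i .
\end{align*}
The third line uses~\eqref{eq:lambda}, and the fourth uses $y\ge(q-1)T_i$.
Because $q\ge3$,
\[
\frac{q-1-\theta}{q}\ge\frac{2-\theta}{3}\ge\frac1\rho .
\]
Finally $U_i\le1/\rho$ and $qT_i>\rho x$, so
\[
W_i(s,t)\le x-qT_i\Bigl(\frac1\rho-U_i\Bigr)
\le x-\rho x\Bigl(\frac1\rho-U_i\Bigr)=\rho U_ix .
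\]
\qed
\end{proof}

\begin{theorem}\label{thm:rm}
Let $\lambda$ and $\rho$ be given by~\eqref{eq:theta} and~\eqref{eq:rho}. A
task system is RM-schedulable on $m\ge2$ processors if $U+\lambda<1$ and
\[
\rho U+\Bigl(1-\frac2m\Bigr)\gamma\le1 .
\]
\end{theorem}
\begin{proof}
Suppose that some task $\tau_k$ misses a deadline, and let $r$ be the release
time of its first dag-job that does so. No other dag-job of $\tau_k$ is
processed during $[r,r+T_k]$. The hypothesis implies $\rho U\le1$, so
Lemma~\ref{lem:sharp} applies to the tasks of higher priority. Using
$\rho\ge2$ and $u_kT_k\ge\lc(G_k)/m$, we get
\[
W_k(r,r+T_k)\le(\rho U_{k-1}+u_k)\,T_k\le(\rho U-u_k)\,T_k
\le\rho UT_k-\frac{\lc(G_k)}{m}.
\]
By Lemma~\ref{lem:chain}, the left-hand side is larger than
$T_k-(1-1/m)\lc(G_k)$. Hence $\rho U+(1-2/m)\lc(G_k)/T_k>1$, which contradicts
the hypothesis.
\qed
\end{proof}

\begin{corollary}\label{cor:rm}
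RM has capacity augmentation bound $3-2/m$ on $m\ge2$ processors.
\end{corollary}
\begin{proof}
Let $b=3-2/m$ and $U,\gamma\le1/b$. Then $\theta\le(1-1/m)/(b-1)=1/2$. So
$U+\lambda<1$ and $\rho=2$, and $2U+(1-2/m)\gamma\le(3-2/m)/b=1$.
\qed
\end{proof}

Theorem~\ref{thm:rm} also gives tests with separate thresholds for $U$ and
$\gamma$. The second condition below is the test of~\cite{Jiang20rm}. The
first is strictly less demanding in its range.

\begin{corollary}\label{cor:tensity}
A task system is RM-schedulable if
\begin{enumerate}
\item $\gamma\le1/3$ and $U\le(1-\gamma)/2$, or
\item $\gamma<1$ and $U\le(1-\gamma)(2-\gamma)/(4-\gamma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), $\theta\le2\gamma/(1+\gamma)\le1/2$, so $\rho=2$. In case (2),
\[
\theta\le\frac{\gamma(4-\gamma)}{2+2\gamma-\gamma^2}
\le\frac{2+\gamma}{4-\gamma}<1,
\]
where the middle inequality reduces to $2(1-\gamma)^2(2-\gamma)\ge0$. So
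$\rho\le(4-\gamma)/(2-\gamma)$. In both cases $\theta<1$ and
$\rho U\le1-\gamma$, and Theorem~\ref{thm:rm} applies.
\qed
\end{proof}

\section{Lower bounds for fixed priorities}\label{sec:lower}

All our examples use one type of task. The task $F(h,w,T)$ has period $T$. Its
graph consists of a \emph{head} vertex with WCET $h$, followed by a
\emph{burst} of $Km$ mutually independent vertices, each with WCET $w/K$. Here
$K$ is a positive integer that we are free to choose. If $w=0$, there is no
burst. The graph has volume $h+mw$ and length $h+w/K$. Once the head has
finished, a burst of highest priority occupies all processors for exactly $w$
time units. Every vertex runs for its full WCET unless we say otherwise.

The examples of this section exploit the back-to-back execution known from
tasks with release jitter~\cite{Audsley93}. A slow head followed by a fast one
brings two bursts closer together than one period.

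\begin{theorem}\label{thm:lower}
Let $b\ge1$.
\begin{enumerate}
\item If $b<3-4/m$, some system of two tasks with $U,\gamma<1/b$ is not
RM-schedulable on $m$ processors.
\item If $b<3-4/\sqrt m$, some system with $U,\gamma<1/b$ is not schedulable
on $m$ processors under any assignment of fixed priorities to its tasks.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $g$ with $1/3<g<1/b$, and let $w=(1-g)/2+\eps$. We take $\eps>0$ so
small that $w+\eps<g$ and $g+w<1$. All heads will have WCET $g$ and all
periods will be at least $1$, so $\gamma<1/b$ for large $K$.

(1) Let $\tau_1=F(g,w,1)$ and $\tau_2=F(g,0,1+\eps)$. RM prefers $\tau_1$.
Release $\tau_1$ at times $0$ and $1$, and let its second head finish after
only $\eps$ time units. Its bursts then occupy all processors during the two
disjoint intervals
\begin{equation}\label{eq:bursts}
[g,\ g+w]\qquad\text{and}\qquad[1+\eps,\ 1+\eps+w].
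\end{equation}
Both lie in $[g,1+g]$. Release $\tau_2$ at time $g$. Before its deadline it
can run for at most $1+\eps-2w=g-\eps$ time units, so it misses the deadline.

We have $U\le w+2g/m$. As $g\to1/b$ and $\eps\to0$, this bound tends to
\[
\frac1b\Bigl(\frac{b-1}{2}+\frac2m\Bigr),
\]
which is less than $1/b$ because $b<3-4/m$.

(2) Let $n=\lceil\sqrt m\,\rceil$ and take $n$ copies of $F(g,w/(n-1),1)$.
Consider any order of priority. Release each of the first $n-1$ tasks at times
$0$ and $1$, and let their second heads finish after $\eps$ time units. Their
heads run in parallel and their bursts run one after another. So they occupy
all processors during the intervals~\eqref{eq:bursts}. Release the last task
at time $g$. Its head can run for at most $1-2w<g$ time units before the
deadline.

Here $U=nw/(n-1)+ng/m$. As $g\to1/b$ and $\eps\to0$, this tends to a value
below $1/b$ provided that $b-1<2(1-1/n)(1-n/m)$. This holds because
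\[
\Bigl(1-\frac1n\Bigr)\Bigl(1-\frac nm\Bigr)
=1-\frac1n-\frac{n-1}{m}\ge1-\frac{2}{\sqrt m}.
\]
\qed
\end{proof}

Together with Corollary~\ref{cor:rm}, this proves our main result.

\begin{corollary}
For every $m\ge2$,
\[
3-\frac4m\ \le\ b_{\mathrm{RM}}(m)\ \le\ 3-\frac2m .
\]
The smallest capacity augmentation bound of RM that is valid for all $m$ is
$3$. No fixed-priority scheduler has a smaller one.
\end{corollary}

The proof of Theorem~\ref{thm:lower} lets a vertex finish before its WCET. If
every vertex of a fixed graph is required to run for exactly its WCET, our
upper bound still holds, but we do not know whether it is tight.

\section{A counterexample for EDF}\label{sec:counter}

The lower bound of~\cite{Li15} uses one burst to delay a sequential task. We
add a third task and let two tasks delay each other in turn. The first burst
of $\tau_1$ delays $\tau_2$. The burst of $\tau_2$ then delays the second
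burst of $\tau_1$, which in turn delays $\tau_3$.

\begin{lemma}\label{lem:three}
Let $\tau_i=F(h_i,w_i,T_i)$ for $i=1,2,3$, where $w_1,w_2>0$ and $w_3=0$. Put
$r_2=T_1-w_1-h_2$ and $r_3=T_1+w_2+h_1$. Suppose that
\begin{enumerate}
\item $0\le r_2\le h_1$ and $h_1+w_1<T_1$;
\item $T_1<r_2+T_2<2T_1<r_3+T_3$;
\item $w_1+h_3>T_3$.
\end{enumerate}
Then the system is not EDF-schedulable on $m\ge2$ processors.
\end{lemma}
\begin{proof}
Release $\tau_1$ at times $0$ and $T_1$, release $\tau_2$ at time $r_2$, and
release $\tau_3$ at time $r_3$. By (2), EDF orders the four dag-jobs as
follows: the first of $\tau_1$, that of $\tau_2$, the second of $\tau_1$, that
of $\tau_3$.

The first head of $\tau_1$ runs during $[0,h_1]$, and its burst occupies all
processors during $[h_1,h_1+w_1]$. By (1), the head of $\tau_2$ runs during
$[r_2,h_1]$ and $[h_1+w_1,T_1]$, two intervals of total length $h_2$. The
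burst of $\tau_2$ then occupies all processors during $[T_1,T_1+w_2]$. So the
second head of $\tau_1$ runs during $[T_1+w_2,r_3]$, and its burst occupies
all processors during $[r_3,r_3+w_1]$. Hence $\tau_3$ finishes at time
$r_3+w_1+h_3$. By (3), this is after its deadline.
\qed
\end{proof}

\begin{example}\label{ex:edf}
Let $m=100$, let all burst vertices have unit WCET, and take
\[
\tau_1=F(60,31,160),\qquad\tau_2=F(114,53,304),\qquad\tau_3=F(18,0,48).
\]
Then $r_2=15$ and $r_3=273$, and the schedule is the following.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{ccccc}
\hline
task & release & deadline & head runs in & burst runs in\\
\hline
$\tau_1$ & $0$ & $160$ & $[0,60]$ & $[60,91]$\\
$\tau_2$ & $15$ & $319$ & $[15,60]$, $[91,160]$ & $[160,213]$\\
$\tau_1$ & $160$ & $320$ & $[213,273]$ & $[273,304]$\\
$\tau_3$ & $273$ & $321$ & $[304,322]$ & ---\\
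\hline
\end{tabular}
\end{center}
Task $\tau_3$ misses its deadline, although
\[
U=\frac{31}{160}+\frac{53}{304}+\frac{9}{800}<0.3794
\qquad\text{and}\qquad
\gamma=\frac{61}{160}=0.38125 .
\]
Both numbers are smaller than $2/(3+\sqrt5)=0.38196\ldots$, so EDF does not
have the capacity augmentation bound $(3+\sqrt5)/2$ stated in~\cite{Li14,CA14}.
The system also satisfies $U\le(1-\gamma)^2=0.3828\ldots$, which is the
schedulability condition stated in~\cite{Jiang20edf}.
\end{example}

The example shows which step of the earlier arguments fails. Consider the
ideal schedule that runs every vertex as early as possible on an unlimited
number of processors. Those arguments use the following criterion, restated
in~\cite[Lemmas~4 and~8]{Jiang20rm}: EDF succeeds if, in every interval of
length $t$, the ideal schedule does at most $(m-(m-1)\gamma)\,t$ work on the
dag-jobs that are due in the interval.

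Example~\ref{ex:edf} satisfies this criterion. The ideal schedule finishes
each dag-job of $\tau_i$ at least $(1-\gamma)T_i$ before its deadline, so $q$
of them can contribute only if $t\ge q(1-\gamma)T_i$. The work in question is
therefore at most $mUt/(1-\gamma)\le m(1-\gamma)t$.

The criterion was adapted from a result of Bonifaci et al.~\cite{BMSW12}, in
which the ideal schedule runs on \emph{slower} processors than EDF. The
difference in speed lets a delayed chain catch up. At equal speeds it need not
catch up, as the head of $\tau_2$ shows. The bounds for RM
in~\cite{Li14,Jiang20rm} were derived by a similar comparison at equal speeds.
Those bounds are nevertheless true, by Corollaries~\ref{cor:rm}
and~\ref{cor:tensity}.

A better choice of the parameters gives the following lower bound.

\begin{theorem}\label{thm:edflower}
$\liminf_{m\to\infty}b_{\mathrm{EDF}}(m)\ge(3+\sqrt6)/2$.
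\end{theorem}
\begin{proof}
Let $g_0=2/(3+\sqrt6)=0.3670\ldots$, which is the smaller root of
$3g^2-12g+4$. Given $1\le b<1/g_0$, choose $g$ with $g_0<g<\min\{1/b,0.4\}$.
Let $a=1-g$. For a small $\eps>0$, set
\begin{gather*}
T_1=1,\qquad T_2=\frac{1+g/2-\eps}{a},\qquad T_3=\frac{g}{2a}-\eps,\\
w_1=\frac g2,\qquad w_2=a-\frac{g}{2a}+2\eps,\qquad
h_i=gT_i\quad(i=1,2,3).
\end{gather*}
These numbers are positive. We check the conditions of
Lemma~\ref{lem:three}. At $\eps=0$ we have $r_2=1-g/2-g(1+g/2)/(1-g)$. This
decreases with $g$, is less than $0.16$ at $g=0.36$, and vanishes at $g=0.4$.
Also $h_1+w_1<0.6$. So (1) holds for small $\eps$. Condition (2) holds because
$r_2+T_2=2-\eps$ and $r_3+T_3=2+\eps$. Condition (3) holds because
$T_3-h_3=aT_3<w_1$.

For large $K$ the tensity is below $1/b$. The normalized utilization is
$U=w_1+w_2/T_2+3g/m$. As $\eps\to0$ and $m\to\infty$, it tends to
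\[
\frac g2+\frac{a^2-g/2}{1+g/2}=\frac{a^2+g^2/4}{1+g/2}.
\]
This is less than $g$, because $3g^2-12g+4<0$. So $U<1/b$ for small $\eps$ and
all large $m$.
\qed
\end{proof}

\section{A sufficient condition for EDF}\label{sec:edf}

We now prove a test for EDF that replaces the refuted one. The argument of
Section~\ref{sec:rm} does not apply directly, since a dag-job can now be
delayed by tasks with much longer periods. We need an allowance that also
covers such tasks.

Throughout this section we assume that
\begin{equation}\label{eq:edf}
U+\lambda+\sqrt{U\lambda}\le1 .
\end{equation}
Then $0<\theta<1$. Let $R=1/(1-\theta)$, so that $R=1+\theta R$. Substituting
$\lambda=\theta(1-U)$ into $U\lambda\le(1-U-\lambda)^2$ gives
\begin{equation}\label{eq:edf2}
\theta RU\le(1-U)(1-\theta).
\end{equation}
For $x>0$, define the allowances
\[
a_j(x)=x+\theta\min\{T_j,Rx\},\qquad A(x)=\sum_{j=1}^nu_j\,a_j(x).
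\]
We have $x\le a_j(x)\le Rx$, and $a_j(x)=Rx$ if $T_j\ge Rx$.

Fix a run of EDF and a time $d$. The set $J$ of dag-jobs with deadline at most
$d$ is a finite initial segment. Write $W(x)=W_J(d-x,d)$.

\begin{lemma}\label{lem:edf}
If~\eqref{eq:edf} holds, then $W(x)\le A(x)$ for all $x>0$.
\end{lemma}
\begin{proof}
We use induction on the number of dag-jobs released strictly before $d-x$.

For each $j$, consider the dag-jobs of $\tau_j$ in $J$ that receive a positive
amount of processing during $[d-x,d]$. If there are none, let $y_j=0$.
Otherwise let $d-y_j$ be the earliest of their release times. In the latter
case they are all released in $[d-y_j,d-T_j]$, so $T_j\le y_j$ and there are
at most $y_j/T_j$ of them. Hence
\begin{equation}\label{eq:count}
W(x)\le\sum_ju_jy_j .
\end{equation}
Let $e=\max_j\,(y_j-a_j(x))$. If $e\le0$, the claim follows
from~\eqref{eq:count}. This covers the base of the induction, in which
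$y_j\le x$ for all $j$.

Assume that $e>0$, and put $z=Rx+e$. Then $y_j\le z$ for all $j$. Let $U'$ be
the sum of $u_j$ over the tasks with $T_j\le z$, and let $U''=U-U'$. A task
with $T_j>z$ has $y_j=0$ and $a_j(x)=Rx$. So~\eqref{eq:count} gives
$W(x)-A(x)\le eU'-RxU''$. We are done unless
\begin{equation}\label{eq:long}
RxU''<eU',
\end{equation}
which we assume from now on.

Let $\tau_i$ attain the maximum in the definition of $e$, and let $y=y_i$.
Then $y=a_i(x)+e>x$ and $T_i\le y\le z$. A dag-job of $\tau_i$ in $J$ is
released at time $d-y$ and is unfinished at time $d-x$. The induction
hypothesis applies to $y$. Together with Lemma~\ref{lem:chain} it gives
\begin{equation}\label{eq:extend}
W(x)\le A(y)-(y-x)+(1-U)\,\theta T_i .
\end{equation}

We next bound $A(y)-A(x)$. We have $a_j(y)-a_j(x)=y-x+\theta\delta_j$, where
\[
\delta_j=\min\{T_j,Ry\}-\min\{T_j,Rx\}.
\]
If $T_j\le z$, then $\delta_j\le z-Rx=e$. For the other tasks we use
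$\delta_j\le R(z-x)=R(\theta Rx+e)$. By~\eqref{eq:long} and $1+\theta R=R$,
\[
\sum_ju_j\delta_j\le eU'+\theta R\cdot RxU''+ReU''
\le(1+\theta R)\,eU'+ReU''=RUe .
\]
Thus $A(y)-A(x)\le U(y-x)+\theta RUe$, and~\eqref{eq:extend} becomes
\[
W(x)-A(x)\le\theta RUe-(1-U)(y-x-\theta T_i).
\]
Since $y=a_i(x)+e$ and $T_i\le Rx+e$,
\[
y-x-\theta T_i=e-\theta\bigl(T_i-\min\{T_i,Rx\}\bigr)\ge(1-\theta)\,e .
\]
Therefore $W(x)-A(x)\le e\,\bigl(\theta RU-(1-U)(1-\theta)\bigr)$, which is at
most $0$ by~\eqref{eq:edf2}.
\qed
\end{proof}

\begin{theorem}\label{thm:edf}
A task system is EDF-schedulable on $m\ge2$ processors if
$U+\lambda+\sqrt{U\lambda}\le1$, where $\lambda=(1-1/m)\gamma$.
\end{theorem}
\begin{proof}
Suppose that a dag-job of $\tau_k$ misses its deadline $d$, and define $W$
with respect to this $d$. By Lemmas~\ref{lem:chain} and~\ref{lem:edf},
\[
(1-\lambda)\,T_k<W(T_k)\le A(T_k)\le RU\,T_k .
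\]
But~\eqref{eq:edf2} gives
$RU=U+\theta RU\le U+(1-U)(1-\theta)=1-\lambda$, a contradiction.
\qed
\end{proof}

\begin{corollary}
EDF has capacity augmentation bound $2-1/m+\sqrt{1-1/m}$ on $m\ge2$
processors. The smallest bound that is valid for all $m$ lies between
$(3+\sqrt6)/2$ and $3$.
\end{corollary}
\begin{proof}
Let $c=1-1/m$ and $b=1+c+\sqrt c<3$. If $U,\gamma\le1/b$, then
$U+\lambda+\sqrt{U\lambda}\le(1+c+\sqrt c)/b=1$, so Theorem~\ref{thm:edf}
applies. The lower bound is Theorem~\ref{thm:edflower}.
\qed
\end{proof}

The proofs of Theorems~\ref{thm:rm} and~\ref{thm:edf} use only upper bounds on
the volume and the length of each dag-job. Both tests therefore remain valid
when the dag-jobs of a task have different graphs, provided that $\vol(G_i)$
and $\lc(G_i)$ are replaced by the maxima over those graphs.

\end{document}
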